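\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut_{gr}}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Reflection groups of graded regular algebras]
{Reflection groups of graded regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

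\begin{abstract}
We prove the Shephard-Todd-Chevalley theorem for all quantum polynomial
rings, as conjectured by Kirkman, Kuzmanovich and Zhang: a fixed subring
under a finite group is regular exactly when the group is generated by
quasi-reflections. The condition on the group is shown to be necessary
for every noetherian Artin-Schelter regular domain. It is also sufficient
for Cohen-Macaulay regular algebras generated in degree one, under an
arithmetic condition on the poles of the Hilbert series.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By the theorem of Shephard, Todd and Chevalley \cite{ShT,Ch}, a finite
linear group has a polynomial ring of invariants precisely when it is
generated by reflections. Kirkman, Kuzmanovich and Zhang \cite{KKZ1} found
a notion of reflection suited to an Artin-Schelter regular algebra $A$ of
GK-dimension $n$. A graded automorphism $g$ is a {\it quasi-reflection} if
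its trace series $\Tr_A(g,t)$ has a pole of order $n-1$ at $t=1$. They
conjectured that the classical theorem extends to regular algebras. In
Kirkman's formulation \cite[Conjecture 1.10]{Ki}, where $A$ is generated in
degree one, the conjecture says that $A^G$ is regular if and only if $G$ is
generated by quasi-reflections.

The earlier results concern {\it quantum polynomial rings}, the noetherian
regular domains of global dimension $n$ with Hilbert series $(1-t)^{-n}$.
For these rings the conjecture was proved when $G$ is cyclic of prime power
order \cite[Theorem 0.5]{KKZ1}, and then when $G$ is abelian
\cite[Theorem 0.3]{KKZ2}. For arbitrary $G$ it was proved for skew
polynomial rings (\cite[Theorem 0.1]{KKZ2}, see also \cite{BB}) and for
quantum $2\times2$ matrices \cite{KKZ2}. The case of a general quantum
polynomial ring is \cite[Conjecture 0.2]{KKZ2}, and our first result settles
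it.

\begin{theorem}[Theorem \ref{thm6.1}]
\label{thm0.1}
Let $A$ be a quantum polynomial ring and let $G$ be any finite group of
graded automorphisms of $A$. Then $A^G$ has finite global dimension if and
only if $G$ is generated by quasi-reflections.
\end{theorem}

The group-theoretic part of the proof needs no assumption on the Hilbert
series or on the degrees of the generators.

\begin{theorem}[Theorem \ref{thm2.2} and Corollary \ref{cor2.3}]
\label{thm0.2}
Let $A$ be a noetherian regular domain and let $G$ be a finite group of
graded automorphisms of $A$.
\begin{enumerate}
\item[(a)] If $A^G$ has finite global dimension, then $G$ is generated by
quasi-reflections.
\item[(b)] If $G$ is generated by subgroups whose fixed subrings are
regular, then $A^G$ is regular.
\end{enumerate}
\end{theorem}

Part (a) is one half of the general conjecture. It was known that $G$ must
contain a quasi-reflection \cite[Theorem 2.4]{KKZ1}, and that (a) would
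follow from the other half \cite[Proposition 1.5]{KKZ2}. Part (b) reduces
the other half to the study of one quasi-reflection at a time.

In \cite{KKZ1} the quasi-reflections of a quantum polynomial ring are found
by solving equations in roots of unity. That method depends on the Hilbert
series being $(1-t)^{-n}$. We study instead the module $A/bA$, for an
eigenvector $b$ of degree one, and this lets us treat algebras that are not
Koszul.

\begin{theorem}[Theorem \ref{thm6.1}]
\label{thm0.3}
Let $A$ be a noetherian Cohen-Macaulay regular algebra generated in degree
one, and let $G$ be a finite group of graded automorphisms. Assume that
\begin{enumerate}
\item[$(*)$] no pole of $H_A(t)$ is a root of unity of order $p^uq^w$, where
$p\neq q$ are primes, $u,w\geq1$, and $p$ divides $|G|$.
\end{enumerate}
Then $A^G$ has finite global dimension if and only if $G$ is generated by
quasi-reflections.
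\end{theorem}

When $H_A(t)=\prod_i(1-t^{d_i})^{-1}$, condition $(*)$ says that each $d_i$
is either a prime power or coprime to $|G|$. It therefore holds for every
$G$ when all $d_i\leq5$, and in particular in global dimension at most four
[Corollary \ref{cor6.2}].

In the setting of Theorem \ref{thm0.3} we show that the only
quasi-reflections are the two kinds found in \cite{KKZ1}. This extends the
rigidity theorem \cite[Theorem 0.3]{KKZ1} beyond quantum polynomial rings
[Corollary \ref{cor6.3}]. We also show that a quasi-reflection of a
noetherian regular domain generated in degree one has nontrivial homological
determinant. For algebras generated in degree one this confirms a conjecture
of Li and Zhu \cite[Conjecture 1.3]{LZ}, who proved the Koszul case
[Corollary \ref{cor6.4}].

We do not prove the sufficiency half of the conjecture for all regular
algebras. Section \ref{sec7} describes what remains.

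\section{General preparations}
\label{sec1}

The base field $k$ is algebraically closed of characteristic zero, and its
algebraic numbers are viewed as complex numbers. {\it Regular} means
Artin-Schelter regular as in \cite[Definition 1.5]{KKZ1}; this includes being
connected graded and of finite GK-dimension. Modules are graded right
modules. Unless we say otherwise, $A\neq k$ is a noetherian regular domain of
GK-dimension $n$ and global dimension $d$. For a graded vector space $M$ with
an action of $h$, put $\Tr_M(h,t)=\sum_j\tr(h|_{M_j})t^j$ and
$H_M(t)=\Tr_M(1,t)$.

The next two lemmas collect the known results that we use.

\begin{lemma}
\label{lem1.1}
Let $h\in\Aut(A)$ have finite order.
\begin{enumerate}
\item[(a)] \cite[Lemma 1.6]{KKZ1} $\Tr_A(h,t)^{-1}=\prod_{j=1}^l(1-\xi_jt)$,
where the $\xi_j$ are roots of unity and $l$ does not depend on $h$. Also
$H_A(t)^{-1}=(1-t)^nf(t)$ with $f(t)\in\Z[t]$ and $f(1)>0$.
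\item[(b)] {\rm(}\cite{JoZ}, see \cite[(1.8.1)]{KKZ1}{\rm)} The leading
coefficient of $\Tr_A(h,t)^{-1}$ is $(-1)^d\hdet h$, and
$\hdet:\Aut(A)\to k^\times$ is a group homomorphism.
\item[(c)] \cite[Theorem 2.3]{JiZ}, \cite[Corollary 2.2]{StZ} Let $M\neq0$ be
a finitely generated $A$-module. Then $H_M(t)/H_A(t)\in\Z[t^{\pm1}]$, and
$\GKdim M$ is the order of the pole of $H_M(t)$ at $1$. If $h$ acts
compatibly on $M$, then $\Tr_M(h,t)$ is rational.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Lemmas 1.10 and 1.11]{KKZ1}}]
\label{lem1.2}
Let $G\subset\Aut(A)$ be finite. Then $A$ is a finite $A^G$-module on each
side, and $H_{A^G}(t)=|G|^{-1}\sum_{h\in G}\Tr_A(h,t)$. Moreover $A^G$ has
finite global dimension if and only if it is regular, if and only if $A$ is a
free right $A^G$-module.
\end{lemma}

\begin{lemma}
\label{lem1.3}
Let $1\neq h\in\Aut(A)$ have finite order. Then the limit
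$$\gamma(h):=f(1)\lim_{t\to1}(1-t)^{n-1}\Tr_A(h,t)$$
is finite, and it is nonzero exactly when $h$ is a quasi-reflection.
Furthermore
$$\gamma(h^{-1})=-(\hdet h)\,\gamma(h).$$
\end{lemma}

\begin{proof}
The first assertion is \cite[Lemma 1.7 and Proposition 1.8]{KKZ1}. To recall
the reason, take $0\neq x\in A_j$ with $h(x)=\lambda x$ and $\lambda\neq1$.
For $0<t<1$,
$$|(1-\lambda t^j)\Tr_A(h,t)|=|\Tr_{A/xA}(h,t)|\leq(1-t^j)H_A(t).$$

The trace of $h^{-1}$ is the complex conjugate of the trace of $h$, so for
the second assertion we may assume $\Tr_A(h,t)^{-1}=(1-t)^{n-1}f_h(t)$ with
$f_h(1)\neq0$. Since $1-\xi=-\xi(1-\bar\xi)$ for a root of unity $\xi$, the
quotient $f_h(1)/\overline{f_h(1)}$ is the leading coefficient of $f_h$,
namely $(-1)^{d+n-1}\hdet h$. The same reasoning applied to $f$ gives
$(-1)^{d+n}=1$. The formula follows because $\gamma(h)=f(1)/f_h(1)$.
\end{proof}

The following two kinds of automorphisms are those that occur in
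\cite[Sections 4 and 5]{KKZ1}.

\begin{definition}
\label{def1.4}
Let $g\in\Aut(A)$ have finite order $m>1$ and put $B=A^g$.
\begin{enumerate}
\item[(a)] We call $g$ a {\it normal reflection} if there is a normal element
$b\in A_1$ such that $g(b)=\zeta b$, with $\zeta$ a primitive $m$th root of
unity, and $A=\bigoplus_{j=0}^{m-1}b^jB$.
\item[(b)] We call $g$ a {\it mystic reflection} if $m=4$ and there are
$b,b'\in A_1$ such that $g(b)=\sqrt{-1}\,b$, $g(b')=-\sqrt{-1}\,b'$, the
element $b^2=b'^2$ is normal, and $A=B\oplus bB\oplus b'B\oplus b^2B$.
\end{enumerate}
In both cases $A$ is free over $B$, so $B$ is regular.
\end{definition}

\section{Reduction to cyclic groups}
\label{sec2}

In this section we prove Theorem \ref{thm0.2}. The first argument adapts
Chevalley's induction on degree \cite{Ch}. Division by a linear form is
replaced by the choice of a basis over a larger fixed subring.

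\begin{theorem}
\label{thm2.1}
Let $A$ be any connected graded algebra, and let $G\subset\Aut(A)$ be a finite
group generated by subgroups $G_i$. If $A$ is a graded free right
$A^{G_i}$-module for every $i$, then $A$ is a graded free right $A^G$-module.
\end{theorem}

\begin{proof}
Put $B=A^G$ and $M=\Tor_1^B(A,k)$. The group $G$ acts on $A$ by right
$B$-module automorphisms, hence it acts on $M$. Averaging over $G$ projects
$A$ onto $B$, so $M^G=\Tor_1^B(B,k)=0$.

Suppose that $M\neq0$, and let $j$ be the least degree with $M_j\neq0$. Fix
$i$, and put $C=A^{G_i}$ and $M'=\Tor_1^B(C,k)$. Since $A_0=k$, we can write
$$A=C\oplus\bigoplus_\nu x_\nu C$$
with each $x_\nu$ homogeneous of positive degree and $x_\nu C$ free of rank
one. This is a decomposition of right $B$-modules, and so
$$M=M'\oplus\bigoplus_\nu M'(-\deg x_\nu).$$
The first summand shows that $M'$ vanishes in degrees less than $j$. Hence
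the other summands vanish in degree $j$, and $M_j=M'_j$. As $G_i$ fixes $C$
pointwise, it fixes $M_j$ pointwise.

This holds for every $i$, so $M_j\subset M^G=0$, a contradiction. Thus $M=0$.
A bounded below graded module over a connected graded algebra is free when
its first $\Tor$ with $k$ vanishes.
\end{proof}

The next proof compares two Laurent coefficients of Molien series, as in
\cite{ShT} and \cite[Theorem 2.4]{KKZ1}. The point is that the intermediate
ring need only be free over $A^G$; it need not be known to be regular. For a
related commutative result see \cite{BC}.

\begin{theorem}
\label{thm2.2}
Let $G\subset\Aut(A)$ be finite. If $A^G$ has finite global dimension, then
$G$ is generated by quasi-reflections.
\end{theorem}

\begin{proof}
Let $R$ be the subgroup generated by the quasi-reflections in $G$. By Lemma
\ref{lem1.2}, $A$ is a finite free $A^G$-module. Its direct summand $A^R$ is
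therefore graded free, and $H_{A^R}(t)=P(t)H_{A^G}(t)$, where $P$ is a
polynomial with nonnegative coefficients and $P(0)=1$. Molien's formula gives
$$\bigl(|G|-|R|P(t)\bigr)H_{A^G}(t)=\sum_{h\in G\setminus R}\Tr_A(h,t).$$
By Lemma \ref{lem1.3} the right side has a pole of order at most $n-2$ at
$1$, while $H_{A^G}(t)$ has a pole of order $n$. Hence $|G|=|R|P(1)$ and
$P'(1)=0$. The second equation forces $P=1$, and then the first gives $G=R$.
\end{proof}

Combining these theorems with Lemma \ref{lem1.2} gives the following.

\begin{corollary}
\label{cor2.3}
Let $G\subset\Aut(A)$ be finite.
\begin{enumerate}
\item[(a)] If $G$ is generated by subgroups with regular fixed subrings, then
$A^G$ is regular.
\item[(b)] Suppose that $A^g$ is regular for each quasi-reflection $g\in G$.
Then $A^G$ has finite global dimension if and only if $G$ is generated by
quasi-reflections.
\end{enumerate}
\end{corollary}

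\section{Quasi-reflections of algebras generated in degree one}
\label{sec3}

In Sections \ref{sec3}--\ref{sec5} the algebra $A$ is generated in degree
one, $g$ is a quasi-reflection of finite order $m$, and $B=A^g$. Choose a
primitive $m$th root of unity $\zeta$. For $j\in\Z/m$ we write $F^{(j)}$ for
the $\zeta^j$-eigenspace of $g$ on a space $F$. Then $A$ is graded by
$\Z\times\Z/m$, and modules with such a grading are called {\it bigraded}.

We use multiplicities of modules in the manner of \cite{ATV}. Call a finitely
generated module $F$ {\it torsion} if $P=H_F/H_A$ vanishes at $1$. In that
case put
$$c(F)=f(1)\lim_{t\to1}(1-t)^{n-1}H_F(t)=-P'(1).$$
This is a nonnegative {\it integer} by Lemma \ref{lem1.1}(c), and it is
additive on short exact sequences. Call $F$ {\it small} if $c(F)=0$. A nonzero
small module has GK-dimension at most $n-2$.

For a graded vector space $W$ put
$$\mu(W)=m\,f(1)\lim_{t\to1^-}(1-t)^{n-1}H_W(t)$$
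when the limit exists. For a bigraded torsion module $F$ define
$$\sigma_F:\Z/m\to{\mathbb R}_{\geq0},\qquad \sigma_F(j)=\mu(F^{(j)}).$$
These limits exist, since $H_{F^{(j)}}(t)$ is rational and lies between $0$
and $H_F(t)$ on $(0,1)$. The function $\sigma_F$ is additive in $F$ and is
unchanged by shifts of the $\Z$-grading. Its values sum to $m\,c(F)$, so it
is zero when $F$ is small.

For a function $\phi$ on $\Z/m$ write $\hat\phi(i)=\sum_j\zeta^{ij}\phi(j)$.
Let $0\neq b\in A_1^{(a)}$ and $N=A/bA$. Then
$\Tr_N(g^i,t)=(1-\zeta^{ia}t)\Tr_A(g^i,t)$. Consequently $c(N)=1$ and
\begin{equation}
\label{eq3.1}
\hat\sigma_N(0)=m,\qquad
\hat\sigma_N(i)=m(1-\zeta^{ia})\gamma(g^i)\quad(0<i<m).
\end{equation}

\begin{lemma}
\label{lem3.2}
Let $N=A/bA$ be as above.
\begin{enumerate}
\item[(a)] If $F$ is a bigraded quotient of $N$ that is not small, then
$\sigma_F=\sigma_N$.
\item[(b)] Let $F$ be a bigraded torsion module with $c(F)=1$. If
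$\sigma_F(j_0)>\sigma_F(j_0+a)$, then $\sigma_F(j+j_0)=\sigma_N(j)$ for all
$j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $c(N)=1$ and $c(F)\geq1$, the kernel of $N\to F$ is small.

(b) Let $W$ be the kernel of right multiplication by $b$ from $F^{(j_0)}$ to
$F^{(j_0+a)}$. Coefficientwise we have
$$H_W(t)\geq H_{F^{(j_0)}}(t)-t^{-1}H_{F^{(j_0+a)}}(t),$$
so the submodule $WA$ is not small. It is generated by finitely many
homogeneous elements of $W$, hence $yA$ is not small for some homogeneous
$y\in W$. Then $F/yA$ is small, because $c(F)=1$. As $yb=0$, the module $yA$
is a quotient of $N$ by a map that sends $N^{(j)}$ onto $(yA)^{(j+j_0)}$. Now
apply (a).
\end{proof}

\begin{proposition}
\label{prop3.3}
The root $\zeta$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] $\zeta$ is an eigenvalue of $g$ on $A_1$, and every eigenvalue of
$g$ on $A_1$ lies in $\{1,\zeta,\zeta^{-1}\}$.
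\item[(b)] $\hdet g=\zeta^s$ with $0<s<m$.
\item[(c)] There is a real number $r\geq s$ such that, for
$0\neq b\in A_1^{(1)}$, the function $\sigma=\sigma_{A/bA}$ is given by
$$\sigma(j)=\begin{cases}(r-s)/r& 1\leq j\leq m-s,\\
(r-s+m)/r& m-s<j\leq m.\end{cases}$$
\item[(d)] $\gamma(g^i)=\dfrac{1-\zeta^{-is}}{r\,|1-\zeta^i|^2}$ for $0<i<m$.
\item[(e)] If $m>2$ and $\zeta^{-1}$ is also an eigenvalue on $A_1$, then
$m=2s$, and {\rm(a)--(d)} hold for $\zeta^{-1}$ with the same $s$ and $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $b\in A_1^{(a)}$ and $b'\in A_1^{(a')}$ be nonzero, with
$a,a'\neq0$. Write $\sigma=\sigma_{A/bA}$ and $\sigma'=\sigma_{A/b'A}$. Since
$\gamma(g)\neq0$, equation \eqref{eq3.1} shows that $\hat\sigma(1)$ and
$\hat\sigma'(1)$ are nonzero. The function
$\phi(j)=\sigma'(j)-\sigma'(j+a)$ has sum zero, and
$\hat\phi(1)=(1-\zeta^{-a})\hat\sigma'(1)\neq0$. So $\phi(j_0)>0$ for some
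$j_0$. For any such $j_0$, Lemma \ref{lem3.2}(b) gives
\begin{equation}
\label{eq3.4}
\sigma'(j+j_0)=\sigma(j)\ \text{ for all }j,\qquad\text{and so}\qquad
\hat\sigma'(1)=\zeta^{j_0}\hat\sigma(1).
\end{equation}
Taking absolute values, $|1-\zeta^{a'}|=|1-\zeta^a|$, that is, $a'=\pm a$.
Since $A_1$ generates $A$, the root $\zeta^a$ has order $m$. We rename it
$\zeta$, so that $a=1$.

(b,c) Write $\hdet g=\zeta^s$ with $0\leq s<m$. Take $b'=b$ above, so that
$\phi(j)=\sigma(j)-\sigma(j+1)$. By \eqref{eq3.4}, $\phi(j_0)>0$ is possible
only when $\zeta^{j_0}=1$. Thus $\epsilon:=\phi(0)$ is positive and
$\phi(j)\leq0$ for $j\neq0$.

By Lemma \ref{lem1.3}, $\gamma(g^{-i})=-\zeta^{is}\gamma(g^i)$. With
\eqref{eq3.1} this gives $\hat\sigma(-i)=\zeta^{i(s-1)}\hat\sigma(i)$ for all
$i$. Equivalently $\sigma(j)=\sigma(1-s-j)$, and hence
$$\phi(-s-j)=-\phi(j).$$
It follows that $\phi(-s)=-\epsilon$, so $s\neq0$, and that $\phi(j)=0$ for
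$j\neq0,-s$. Therefore $\sigma$ equals $\sigma(1)$ on $1,\dots,m-s$ and equals
$\sigma(1)+\epsilon$ on the remaining $s$ residues. Summing,
$m\sigma(1)+s\epsilon=m$. Put $r=m/\epsilon$. This gives the stated formula,
and $r\geq s$ because $\sigma(1)\geq0$. By \eqref{eq3.1}, $\sigma$ does not
depend on the choice of $b$.

(d) The values of $\phi$ give $\hat\phi(i)=\epsilon(1-\zeta^{-is})$, while
\eqref{eq3.1} gives $\hat\phi(i)=m|1-\zeta^i|^2\gamma(g^i)$.

(e) Let $0\neq b'\in A_1^{(-1)}$. Parts (a)--(d) apply to $\zeta^{-1}$ and
$b'$, with $m-s$ in place of $s$. So $\sigma'$ takes its larger value $m-s$
times. By \eqref{eq3.4} it is a translate of $\sigma$. Hence $m-s=s$, and the
two functions give the same $r$.
\end{proof}

We keep the notation $\zeta,s,r,b,\sigma$ of Proposition \ref{prop3.3}. We
say that $g$ is of the {\it second type} if the hypothesis of (e) holds, and
then fix $0\neq b'\in A_1^{(-1)}$. Otherwise $g$ is of the {\it first type}.

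\begin{lemma}
\label{lem3.5}
\begin{enumerate}
\item[(a)] If $g$ is of the first type and $A^{(1)}=bB$, then $g$ is a normal
reflection.
\item[(b)] If $g$ is of the second type, $m=4$, $A^{(1)}=bB$, $A^{(2)}=b^2B$
and $A^{(3)}=b'B$, then $g$ is a mystic reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $A_1=B_1\oplus kb$ and $Bb\subset bB$. Thus $A_1b\subset bA_1$ and
$Ab\subset bA$. These two spaces have the same Hilbert series, so $b$ is
normal. The algebra $A/bA$ is generated by $B_1$, hence $A^{(j)}=bA^{(j-1)}$
for $0<j<m$.

(b) The space $A_2^{(2)}=kb^2$ contains $b'^2$, so after rescaling $b'$ we
have $b'^2=b^2$. This element commutes with $b$ and $b'$. Comparing Hilbert
series gives $Bb^2=b^2B$. Since $B$, $b$ and $b'$ generate $A$, the element
$b^2$ is normal.
\end{proof}

\section{Quasi-reflections of quantum polynomial rings}
\label{sec4}

A quantum polynomial ring is generated in degree one
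\cite[Theorem 5.11]{Sm}. The result of this section is due to Kirkman,
Kuzmanovich and Zhang \cite[Theorem 3.1, Proposition 4.3, Lemmas 5.1 and
5.2]{KKZ1}. Their treatment of mystic reflections uses a computer-assisted
lemma whose proof is omitted \cite[Lemma 4.1]{KKZ1}. Proposition
\ref{prop3.3} gives a short proof that avoids it.

\begin{theorem}
\label{thm4.1}
A quasi-reflection of finite order of a quantum polynomial ring is a normal
reflection or a mystic reflection.
\end{theorem}

\begin{proof}
By Lemma \ref{lem1.1}(a,b), every quasi-reflection $h$ of finite order has
\begin{equation}
\label{eq4.2}
\Tr_A(h,t)=\frac1{(1-t)^{n-1}(1-(\hdet h)t)}.
\end{equation}
In particular $\tr(g|_{A_1})=n-1+\zeta^s$. Put $v=\dim A_1^{(1)}$ and
$H_j=H_{A^{(j)}}(t)$.

Suppose that $g$ is of the first type. Then $\zeta^s=1-v(1-\zeta)$. Taking
absolute values gives $1=1+(v^2-v)|1-\zeta|^2$, so $v=1$ and $s=1$. By
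Proposition \ref{prop3.3}(d) each $g^i\neq1$ is a quasi-reflection. Thus
\eqref{eq4.2} holds for all powers of $g$, and
$$H_j=\frac{t^j}{(1-t)^{n-1}(1-t^m)}\qquad(0\leq j<m).$$
Hence $A^{(1)}=bB$, and Lemma \ref{lem3.5}(a) applies.

Suppose that $g$ is of the second type, and put $v'=\dim A_1^{(-1)}$. Now
$\zeta^s=-1$, so $v(1-\zeta)+v'(1-\zeta^{-1})=2$. Imaginary parts give $v=v'$,
and then $\zeta+\zeta^{-1}=2-2/v$. This is an algebraic integer, so $(v,m)$ is
$(1,4)$ or $(2,6)$. If $m=6$, Proposition \ref{prop3.3}(d) shows that $g^3$ is
a quasi-reflection of order $2$. Its eigenvalue $-1$ has multiplicity $4$ on
$A_1$, contrary to the previous paragraph. So $m=4$.

The series $\Tr_A(g,t)=(1-t)^{1-n}(1+t)^{-1}$ is real. Therefore $H_1=H_3$,
$H_0-H_2=\Tr_A(g,t)$ and $H_0+2H_1+H_2=H_A(t)$. These equations give
$$(H_1-tH_0)+(H_2-tH_1)=\frac{1-t}2H_A(t)-\frac{1+t}2\Tr_A(g,t)=0.$$
The two terms on the left are the Hilbert series of $A^{(1)}/bB$ and
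$A^{(2)}/bA^{(1)}$, so both vanish. Also $H_3=tH_0$ gives $A^{(3)}=b'B$. Lemma
\ref{lem3.5}(b) finishes the proof.
\end{proof}

\section{Quasi-reflections of Cohen-Macaulay algebras}
\label{sec5}

A noetherian regular algebra $A$ is {\it Cohen-Macaulay} if
$$\min\{i\mid\Ext^i_A(F,A)\neq0\}+\GKdim F=\GKdim A$$
for every nonzero finitely generated module $F$. Such an algebra is a domain.
Indeed, each nonzero graded right ideal $I$ has full GK-dimension, so
$(H_I/H_A)(1)\geq1$. For $x\neq0$ homogeneous, this cannot hold for both $xA$
and the right annihilator of $x$, since the two values add up to $1$.

In this section $A$ is also assumed to be Cohen-Macaulay. We use this only
through the vanishing of $\Ext^1_A(F,A)$ for small $F$. Let $Q$ be the graded
quotient ring of $A$; it is bigraded by the action of $g$.

\begin{lemma}
\label{lem5.1}
\begin{enumerate}
\item[(a)] If $A\subset L\subset Q$ is a finitely generated module and $L/A$
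is small, then $L=A$.
\item[(b)] Let $0\neq x\in A_1$ and let $W$ be a graded $B$-submodule of
$A/xA$ with $\mu(W)=0$. Then $W=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The extension $0\to A\to L\to L/A\to0$ splits, and every nonzero submodule
of $Q$ meets $A$.

(b) Write $A=\sum_iBa_i$ with finitely many homogeneous $a_i$. Then
$WA=\sum_iWa_i$ is small. If $I$ is its preimage in $A$, then $x^{-1}I/A$ is
small. By (a), $I=xA$.
\end{proof}

\begin{proposition}
\label{prop5.2}
The number $r$ is an integer, and $r\equiv s\pmod m$.
\end{proposition}

\begin{proof}
Call a finitely generated bigraded module $L$ with $A\subset L\subset Q$ a
{\it lattice}. There is a nonzero homogeneous $x\in A$ with $xL\subset A$, so
$L/A$ is torsion. Put
$$\theta(L)=\mu\bigl(L^{(1)}/L^{(0)}b\bigr)\geq0.$$
The space on the right has Hilbert series $H_{L^{(1)}}(t)-tH_{L^{(0)}}(t)$.
Hence $\theta(A)=\sigma(1)=(r-s)/r$, and for lattices $L\subset L'$,
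\begin{equation}
\label{eq5.3}
\theta(L')=\theta(L)+\sigma_{L'/L}(1)-\sigma_{L'/L}(0).
\end{equation}

We claim that if $\theta(L)>0$, then some lattice $L'$ has
$\theta(L')=\theta(L)-m/r$. Take $x$ as above. If $L_1\supset L$ is a lattice
with $L_1/L$ small, then $(xL_1+A)/A$ is small, and so
$L_1\subset x^{-1}A$ by Lemma \ref{lem5.1}(a). Since $x^{-1}A$ is noetherian,
there is a maximal such $L_1$. By \eqref{eq5.3} we may replace $L$ by it.
Thus no lattice properly containing $L$ has small quotient by $L$.

As $\theta(L)>0$, there is a homogeneous $y\in L^{(1)}\setminus L^{(0)}b$.
Then $z=yb^{-1}$ lies in $Q^{(0)}$ but not in $L$. Let $L'=L+zA$. The module
$L'/L$ is nonzero, hence not small. Since $zb\in L$, it is a quotient of
$A/bA$, up to a shift of the $\Z$-grading. By Lemma \ref{lem3.2}(a),
$\sigma_{L'/L}=\sigma$. Finally $\sigma(1)-\sigma(0)=-m/r$, and the claim
follows from \eqref{eq5.3}.

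Starting from $A$, apply the claim repeatedly. Because $\theta$ is never
negative, the process ends at a lattice with $\theta=0$. Therefore $(r-s)/r$
is an integer multiple of $m/r$.
\end{proof}

\begin{proposition}
\label{prop5.4}
The following are equivalent.
\begin{enumerate}
\item[(a)] $r=s$.
\item[(b)] $g$ is a normal reflection or a mystic reflection.
\item[(c)] $A^g$ is regular.
\end{enumerate}
\end{proposition}

\begin{proof}
We have already noted that (b) implies (c). Assume (c). Then $A^{(1)}$ is a
free $B$-module. It has rank one, since $H_{A^{(1)}}(t)/H_B(t)\to1$ as $t\to1$
by Lemma \ref{lem1.3}. As $b$ is an element of least degree, $A^{(1)}=bB$.
So $\sigma(1)=0$, which is (a).

Assume (a). Then $\sigma(j)=0$ for $1\leq j\leq m-s$, so $(A/bA)^{(j)}=0$ for
these $j$ by Lemma \ref{lem5.1}(b). Thus $A^{(j)}=b^jB$ for $0\leq j\leq m-s$.
If $g$ is of the first type, Lemma \ref{lem3.5}(a) gives (b).

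Let $g$ be of the second type, so $m=2s$ and $s\geq2$. By Proposition
\ref{prop3.3}(e) the same argument applies to $b'$. Hence
$$A^{(j)}=b^jB=Bb^j,\qquad A^{(-j)}=b'^jB=Bb'^j\qquad(0\leq j\leq s),$$
where the right-hand equalities come from comparing Hilbert series. It follows
that
$$H_A(t)=\frac{(1+t)(1-t^s)}{1-t}\,H_B(t).$$
By Lemma \ref{lem3.5}(b) it remains to prove that $s=2$.

The elements $x=bb'$ and $y=b'b$ are normal in $B$, and $B/yB=(A/b'A)^{(0)}$.
The right ideal $J=bA+b'A$ contains $A^{(j)}$ for $j\neq0$, and
$J^{(0)}=xB+yB$. So left multiplication by $x$ gives an exact sequence of
right $B$-modules
$$0\to K(-2)\to(B/yB)(-2)\to B/yB\to A/J\to0,$$
with $K\subset B/yB$. The submodule $J/b'A$ of $A/b'A$ is nonzero, so by Lemma
\ref{lem5.1}(b) it is not small. Since $c(A/b'A)=1$, the module $A/J$ is
small. The exact sequence now gives $\mu(K)=0$, and $K=0$ by Lemma
\ref{lem5.1}(b) again. Therefore $H_{A/J}(t)=(1-t^2)^2H_B(t)$, and
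$$\frac{H_{A/J}(t)}{H_A(t)}=\frac{(1-t)^3(1+t)}{1-t^s}.$$
By Lemma \ref{lem1.1}(c) this is a Laurent polynomial, so $s=2$.
\end{proof}

\begin{theorem}
\label{thm5.5}
Let $A$ be a noetherian Cohen-Macaulay regular algebra generated in degree
one, and let $g$ be a quasi-reflection of finite order. If $(*)$ holds for the
group $\langle g\rangle$, then $g$ is a normal reflection or a mystic
reflection.
\end{theorem}

\begin{proof}
We show that $r=s$. Since $0<s<m$, there is a prime $p$ such that the largest
power $p^a$ dividing $m$ does not divide $s$. Put $h=g^{m/p^a}$ and
$\omega=\zeta^{m/p^a}$. Then $\omega^s\neq1$, so $h$ is a quasi-reflection by
Proposition \ref{prop3.3}(d). Write
$$H_A(t)^{-1}=\prod_{j=1}^l(1-\xi_jt),\qquad
\Tr_A(h,t)^{-1}=\prod_{j=1}^l(1-\xi'_jt).$$
The formula for $\gamma(h)$ in Proposition \ref{prop3.3}(d) becomes
\begin{equation}
\label{eq5.6}
r\,|1-\omega|^2\prod_{\xi_j\neq1}(1-\xi_j)
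=(1-\omega^{-s})\prod_{\xi'_j\neq1}(1-\xi'_j).
\end{equation}

Let $\mathfrak p$ be a prime above $p$ in the ring of all algebraic integers.
A root of unity is congruent to $1$ modulo $\mathfrak p$ exactly when its
order is a power of $p$. The eigenvalues of $h$ are powers of $\omega$, so
$\Tr_A(h,t)\equiv H_A(t)\pmod{\mathfrak p}$. The inverses of these series are
congruent as well. After renumbering we may therefore assume that the order of
$\xi'_j/\xi_j$ is a power of $p$ for every $j$.

Let $q\neq p$ be a prime and let $\nu$ be a valuation of $\overline{\mathbb Q}$
above $q$. For a root of unity $\xi\neq1$ we have $\nu(1-\xi)\geq0$, with
strict inequality only when the order of $\xi$ is a power of $q$. In
particular $|1-\omega|^2$ and $1-\omega^{-s}$ have valuation zero. Suppose
that $\xi'_j$ has order $q^w$ with $w\geq1$. Then $\xi_j$ has order $p^uq^w$
for some $u\geq0$, and $\xi_j^{-1}$ is a pole of $H_A(t)$. By $(*)$, $u=0$, and
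so $\xi_j=\xi'_j$. Thus every factor of positive valuation on the right of
\eqref{eq5.6} also occurs on the left, and $\nu(r)\leq0$.

By Proposition \ref{prop5.2}, $r$ is a positive integer, and we have shown
that it is a power of $p$. Moreover $r\equiv s\pmod{p^a}$ and $p^a\nmid s$, so
$r$ divides $s$. As $r\geq s$, we conclude that $r=s$. Now apply Proposition
\ref{prop5.4}.
\end{proof}

\section{Shephard-Todd-Chevalley and rigidity theorems}
\label{sec6}

We can now prove Theorems \ref{thm0.1} and \ref{thm0.3}.

\begin{theorem}
\label{thm6.1}
Let $G\subset\Aut(A)$ be finite. Suppose either that $A$ is a quantum
polynomial ring, or that $A$ is a noetherian Cohen-Macaulay regular algebra
generated in degree one and $(*)$ holds. Then every quasi-reflection in $G$ is
a normal reflection or a mystic reflection, and the following are equivalent.
\begin{enumerate}
\item[(a)] $A^G$ has finite global dimension.
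\item[(b)] $A^G$ is regular.
\item[(c)] $A$ is a free $A^G$-module.
\item[(d)] $G$ is generated by quasi-reflections.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition $(*)$ passes to subgroups, so the first assertion follows from
Theorems \ref{thm4.1} and \ref{thm5.5}. Hence $A^g$ is regular for each
quasi-reflection $g\in G$. The equivalences follow from Lemma \ref{lem1.2} and
Corollary \ref{cor2.3}(b).
\end{proof}

\begin{corollary}
\label{cor6.2}
Let $A$ be a noetherian Cohen-Macaulay regular algebra generated in degree
one, of global dimension at most four. Then the conclusions of Theorem
\ref{thm6.1} hold for every finite $G\subset\Aut(A)$.
\end{corollary}

\begin{proof}
By \cite{ASc} and \cite[Proposition 1.4]{LPWZ}, a regular domain generated in
degree one of global dimension at most four has Hilbert series
$\prod_i(1-t^{d_i})^{-1}$ with all $d_i\leq3$. So $(*)$ holds.
\end{proof}

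The next result extends \cite[Theorem 0.3 and Proposition 6.4]{KKZ1}.

\begin{corollary}
\label{cor6.3}
Let $A$ and $G\neq1$ be as in Theorem \ref{thm6.1}. Suppose that one of the
following holds.
\begin{enumerate}
\item[(a)] No nonzero element of $A_1$ has a normal square.
\item[(b)] $\dim A_1=2$ and $A$ has global dimension at least three.
\end{enumerate}
Then $A^G$ has infinite global dimension. In particular $A^G\not\cong A$, even
as ungraded algebras.
\end{corollary}

\begin{proof}
Otherwise $G$ contains a normal reflection or a mystic reflection. In either
case the element $b^2$ of Definition \ref{def1.4} is normal, which contradicts
(a). If $\dim A_1=2$, then $A$ has a quadratic relation: it is $xb\in kbx$ for
a nonzero invariant $x\in A_1$ in the first case, and $b^2=b'^2$ in the
second. A graded domain with two generators of degree one and a quadratic
relation has global dimension two \cite[Lemma 3.7(a)]{KKZ1}, which contradicts
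(b).
\end{proof}

The last corollary does not require $(*)$.

\begin{corollary}
\label{cor6.4}
Let $A$ be a noetherian regular domain generated in degree one, and let
$G\subset\Aut(A)$ be a nontrivial finite group with trivial homological
determinant. Then $G$ contains no quasi-reflection, and $A^G$ has infinite
global dimension. If moreover $A$ is Cohen-Macaulay and $\GKdim A\geq2$, then
the natural map $A\#G\to\End_{A^G}(A)$ is an isomorphism.
\end{corollary}

\begin{proof}
The first two assertions follow from Proposition \ref{prop3.3}(b) and Theorem
\ref{thm2.2}. For a noetherian Cohen-Macaulay regular algebra of GK-dimension
at least two, the map is an isomorphism whenever $G$ has no quasi-reflection
\cite[Corollary 3.9]{LZ}.
\end{proof}

\section{Further questions}
\label{sec7}

By Corollary \ref{cor2.3}, the conjecture for a noetherian regular domain $A$
is equivalent to the regularity of $A^g$ for every quasi-reflection $g$ of
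finite order. Two problems are left open.

\subsection*{The arithmetic condition}
For Cohen-Macaulay algebras generated in degree one, Proposition
\ref{prop5.4} shows that the conjecture is equivalent to a positive answer to
the following question.

\begin{question}
Is $r=s$ for every quasi-reflection of finite order?
\end{question}

A counterexample would have $r\geq m+1$ by Proposition \ref{prop5.2}. Its
Hilbert series would violate $(*)$, and its global dimension would be at least
five.

\subsection*{Other algebras}
Theorem \ref{thm0.2} allows generators of any degree, but Section \ref{sec3}
does not. If $b$ has degree greater than one, then $c(A/bA)>1$ and Lemma
\ref{lem3.2} no longer applies. We also do not know whether the vanishing of
$\Ext^1_A(F,A)$ for small $F$, used in Section \ref{sec5}, holds for every
noetherian regular domain.

\begin{question}
Is $A^g$ regular when $g$ is a quasi-reflection of finite order of a
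noetherian regular domain that is not generated in degree one?
\end{question}

\end{document}
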